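\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{fact}{Fact}
\newtheorem{rrule}{Reduction Rule}
\newcommand{\NP}{\mathsf{NP}}
\def\PMC{{\sc pmc}}

\begin{document}
\title{Perfect Matching Cuts in $H$-Free Graphs:\\ All Cases but Ten}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A perfect matching cut is a perfect matching that is also an edge cut. Le and Telle asked how hard it is to decide its existence (\PMC) in graphs that exclude a fixed induced subgraph $H$. We answer this for all $H$, apart from ten trees and their disjoint unions with paths on at most four vertices. We list six forests such that \PMC\ is solvable in quasi-polynomial time whenever $H$ is an induced subgraph of one of them together with any number of such paths. For every other $H$ outside the exceptional cases, \PMC\ is $\NP$-complete. One algorithm covers all tractable cases. These include the subdivided claw $S_{2,5,6}$ on 14 vertices, where $S_{1,2,2}$ was the largest tractable one known.
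\end{abstract}

\section{Introduction}
A partition of the vertices of a graph into two non-empty parts defines an \emph{edge cut}, the set of edges between the parts. If these edges form a perfect matching, they are a \emph{perfect matching cut}. The problem \textsc{perfect matching cut} (\PMC) asks whether a graph has one. Heggernes and Telle~\cite{HT} proved it $\NP$-complete.

Le and Telle~\cite{LT} proved hardness for subcubic bipartite graphs of large girth and solved \PMC\ on $S_{1,2,2}$-free graphs. They asked for its complexity on $H$-free graphs, for every forest $H$ of maximum degree at most three. We answer this question up to ten trees. Let $H^\circ$ be $H$ without those components that are paths on at most four vertices, and put
\begin{align*}
\mathcal H&=\{S_{2,5,6},\ S_{1,3,7},\ S_{1,1,8},\ S_{1,4,5}+P_5,\ S_{1,2,6}+P_5,\ K_{1,3}+P_8\},\\
\mathcal O&=\{S_{2,2,7}\}\cup\{S_{3,b,c}\mid 3\le b\le5,\ b\le c\le6\}.
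\end{align*}

\begin{theorem}\label{main}
Let $H$ be a graph such that $H^\circ$ is not one of the ten trees in $\mathcal O$. If $H^\circ$ is an induced subgraph of a member of $\mathcal H$, then \PMC\ on $n$-vertex $H$-free graphs is solvable in time $2^{(\log n)^{O(1)}}$. Otherwise it is $\NP$-complete.
\end{theorem}

Unless all of $\NP$ has quasi-polynomial algorithms, this is a dichotomy for every $H$ that contains neither $S_{3,3,3}$ nor $S_{2,2,7}$. In particular it covers all forests of caterpillars and all graphs $H$ for which $H^\circ$ is disconnected. Among the new hard cases are $2K_{1,3}$, $S_{4,4,4}$, $S_{1,1,9}$ and $K_{1,3}+P_9$. We do not settle the trees in $\mathcal O$, and we do not prove polynomial running times.

\emph{Related work.}
\PMC\ is $\NP$-complete on $H$-free graphs unless every component of $H$ is a path or a subdivided claw~\cite{LT,FLPR}. Lucke, Paulusma and Ries~\cite{LPR} solved it on $P_6$-free graphs and showed that adding a component $P_4$ to $H$ preserves polynomial solvability. Le and Le~\cite{LL} proved hardness for $\{3P_6,2P_7,P_{14}\}$-free graphs. These results, tabulated in~\cite{LMO}, leave infinitely many graphs $H^\circ$ open. A full classification is known for the maximization version of \textsc{matching cut}~\cite{LPR2}.

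Our reductions block long paths by cliques as in~\cite{LL}, and use gadgets derived from the cube~\cite{LT} and from a graph in~\cite{HT}. The algorithm is a local consistency procedure (see~\cite{FV}) with two additional rules. Its analysis uses a structure theorem of Gartland et al.~\cite{G+}, the path-growing argument of Gy\'arf\'as~\cite{Gy}, and the idea of~\cite{GL,PPR} to branch on a set that hits a constant fraction of all induced paths of some kind.

\emph{Notation and terminology.}
Input graphs are connected. By ``contains'' we mean ``contains as an induced subgraph'', and $+$ denotes disjoint union. Two disjoint vertex sets are \emph{anticomplete} if no edge joins them. An \emph{$\ell$-leg} at a vertex $y$ is an induced $\ell$-vertex path in $G-y$ whose first vertex, and no other, is adjacent to $y$. The tree $S_{a,b,c}$ consists of a \emph{centre} and three pairwise anticomplete legs with $a$, $b$ and $c$ vertices. The edge cut of a vertex set $D$ is $\delta(D)$.

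We colour vertices red and blue. A vertex is \emph{happy} if it has exactly one neighbour of the other colour, its \emph{mate}. Perfect matching cuts correspond to colourings in which all vertices are happy.

\section{Hardness results}
\begin{theorem}\label{hard}
If $H^\circ\notin\mathcal O$ and no member of $\mathcal H$ contains $H^\circ$, then \PMC\ is $\NP$-complete on $H$-free graphs.
\end{theorem}
\begin{proof}
We give three reductions from \textsc{positive 1-in-3 sat}~\cite{GJ} that share one scheme.

\emph{The scheme.}
The graph consists of disjoint gadgets and of \emph{sockets}. The sockets form one clique, or two anticomplete cliques. An edge from a gadget to a socket is a \emph{port}, and it is \emph{active} if its ends have different colours. Cliques with at least three vertices are monochromatic, so a socket is happy if and only if exactly one of its ports is active. There are three kinds of gadgets. We specify them by the sets of active ports that are possible when all their vertices are happy.
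\begin{itemize}
\item A \emph{wire} has two ports, and exactly one is active.
\item A \emph{switch} has two positive and two negative ports. Either just the positive ones or just the negative ones are active.
\item A \emph{selector} has three ports, and exactly one is active.
\end{itemize}
Every port of a switch or selector gets its own socket. To \emph{join} two sockets we insert a wire, or two wires in series with a new socket between them. To \emph{link} two ports we join their sockets. Exactly one of two linked ports is active.

For a variable with $d$ occurrences, take $d$ switches in cyclic order and link a negative port of each to a positive port of the next. They are then all in the same state, which we read as true if the positive ports are active. One positive and one negative port remain for each occurrence. For each clause, join a new socket to the sockets of its three positive ports, and link its three negative ports to a new selector. Both constraints say that exactly one variable of the clause is true. Hence the graph has a perfect matching cut if and only if the formula is 1-in-3 satisfiable. Note that
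\begin{equation}\label{sock}
\text{every socket has at most one neighbour outside the wires.}
\end{equation}

To verify the gadgets we use two observations. The neighbours of a happy vertex of degree two have different colours. A vertex with an active port has the colour of all its neighbours in the gadget.

\emph{The graph $G_1$.}
There is one clique, say red. A wire is a $P_3$ with ports at its ends. A switch is a 6-cycle $a_1a_2ba_3a_4b'$ with positive ports at $a_1,a_2$ and negative ports at $a_3,a_4$. By the observations, one of these pairs is blue and the other is red. Either choice extends by colouring $b,b'$ blue.

A selector is the cube minus a vertex. It has ports at $a_1,a_2,a_3$, vertices $b_i$ adjacent to $a_j$ for $j\ne i$, and a vertex $c$ adjacent to all $b_i$. If no $a_i$ is blue, then all $b_i$ are red and $a_1$ has no mate. If two $a_i$ are blue, then all $b_i$ are blue and $c$ is not happy. If only $a_1$ is blue, colour $b_1$ red and $b_2,b_3,c$ blue.

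\emph{The graph $G_2$.}
This is $G_1$, except that a selector is a 9-cycle with a port at every third vertex. The degree-two vertices are happy exactly if the two cycle neighbours of each port vertex have the colours opposite to those of the other two port vertices. The port vertices are then happy exactly if one of them is blue and two are red.

\emph{The graph $G_3$.}
There are two cliques $R$ and $B$. A wire is a single vertex with one port to each, so we may assume that $R$ is red and $B$ is blue. A switch is an edge, each end of which has a positive port to $R$ and a negative port to $B$. A selector is a 5-cycle $abcc'b'$ with a port to $R$ at $a$ and ports to $B$ at $b$ and $b'$. Here $c$ and $c'$ have the colours opposite to those of $b'$ and $b$, respectively. So $b$ and $b'$ are not both red. If one of them is red, then $a$ is red, and otherwise $a$ is blue. All three resulting colourings are valid.

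\emph{Induced subgraphs.}
By~\cite{LT,FLPR} we may assume that every component of $H$ is a path or a subdivided claw. We may also assume that each reduction produces some graph containing $H$. We show that then $H^\circ\in\mathcal O$ or a member of $\mathcal H$ contains $H^\circ$. An induced forest has at most two vertices in a clique, and they are adjacent.

Suppose that $H^\circ$ is connected. The gadgets of $G_1$ contain neither $P_6$ nor $S_{1,1,2}$, so induced paths in $G_1$ have at most 12 vertices. A subdivided claw with its centre in the clique is contained in $S_{3,5,6}$, by~(\ref{sock}). If the centre is in a gadget, then at most one leg meets the clique. This leg has $j$ vertices before the clique and at most $j+7$ in total. If $j=0$, the other two legs have at most four vertices together. If $j\ge1$, then $j=1$ and the other two legs are single vertices. Thus $H^\circ$ is contained in $S_{3,5,6}$, $S_{2,2,7}$, $S_{1,3,7}$ or $S_{1,1,8}$. Every subtree of these belongs to $\mathcal O$ or is contained in a member of $\mathcal H$.

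Suppose that $H^\circ$ is disconnected. No component of $H^\circ$ fits into a gadget of $G_3$. So there are exactly two components, and each avoids one of $R$ and $B$. In $G_1$, one component lies in a gadget, so it is $K_{1,3}$ or $P_5$. If it is $K_{1,3}$, then in $G_2$ it meets the clique. The other component then lies in a gadget of $G_2$ and is contained in $P_8$.

It remains to bound the other component when one is $P_5$. Consider $G_3-R$ or $G_3-B$. Induced paths have at most 10 vertices. A subdivided claw with its centre in the clique is contained in $S_{1,4,5}$, by~(\ref{sock}). If the centre is in a gadget, one leg starts in the clique and has at most six vertices, and the other two have at most three together. So it is contained in $S_{1,2,6}$.\qed
\end{proof}

\section{The algorithm}\label{alg}
Give the $i$-th edge of $G$ weight $2^i$. If $G$ has a perfect matching cut, let $M^*$ be the one of least weight. A \emph{guess} with non-empty \emph{domain} $S$ is a colouring of $N[S]$ in which all vertices of $S$ are happy. Its \emph{size} is $|S|$.

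The algorithm has a parameter $k=(\log n)^{O(1)}$. It starts with all $n^{O(k)}$ guesses of size at most $k$ and deletes guesses by three rules, always applying the first applicable one. From now on, ``guess'' means a guess that has not been deleted. A rule is \emph{safe} if it never deletes a restriction of the two colourings that define $M^*$. The algorithm answers yes if and only if some guess remains at the end.

\begin{rrule}\label{r1}
Delete $\alpha$ if a restriction of $\alpha$ has been deleted. Also delete $\alpha$ if it has size less than $k$ and there is a vertex $v$ such that no guess extends $\alpha$ to its domain plus $v$.
\end{rrule}

This is clearly safe. When it does not apply, a small guess can be extended to any further vertices that we want to inspect, and we do so without comment. The following notions and rules concern guesses $\alpha$ of size at most $k-10$.

A vertex $v$ is \emph{decided} if all extensions of $\alpha$ to $v$ give it the same colour. It is \emph{settled} if all of $N[v]$ is decided, so every vertex of the domain is settled. The \emph{possible mates} of $v$ are its mates in these extensions. An edge is \emph{open} if it joins mates in some but not all extensions. A \emph{core} is an undecided vertex with at least three possible mates.

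The \emph{link graph} of $\alpha$ is $G$ without the edges between decided vertices. Its paths are \emph{link paths}, and its components that contain an undecided vertex are \emph{pieces}. If $\alpha$ has no piece, the decided colours define a perfect matching cut.

\begin{fact}\label{basic}
\begin{enumerate}
\item[(a)] An edge between possible mates lies in no triangle.
\item[(b)] An undecided vertex has at most one decided neighbour of each colour, and is a possible mate of such a neighbour.
\item[(c)] A decided vertex that is not settled has at least two possible mates. They are undecided, and its decided neighbours have its own colour.
\item[(d)] Let $yv$ be open, and let $Z\ni y$ be monochromatic in all extensions. Then there is a 2-leg $vw$ at $y$ that is anticomplete to $Z\setminus\{y\}$.
\end{enumerate}
\end{fact}
\begin{proof}
The first three statements follow from the definitions. For (d), take two colourings from extensions such that $v$ is the mate of $y$ in the first only. Exchange colours if necessary to make $y$ red in both. Let $w$ be the mate of $v$ in the second. The only red neighbour of $v$ in the first is $y$, and the only red neighbour of $w$ in the second is $v$.\qed
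\end{proof}

\begin{rrule}\label{r2}
Let $Y$ be a piece of $\alpha$ without a core. Consider the colourings of its undecided vertices that make every vertex of $Y$ happy with one of its possible mates. If there is none, delete $\alpha$. Otherwise take the one whose bichromatic edges in $Y$ have least weight, and delete all extensions of $\alpha$ that disagree with it.
\end{rrule}
\begin{proof}[of safeness and efficiency]
Any such colouring can be substituted into a perfect matching cut that extends $\alpha$, so the rule is safe.

Consider the graph of possible mates on $Y$, and a component of it with a decided vertex. An undecided vertex with a decided possible mate has exactly two possible mates. They always have different colours, so both are decided. Hence the component is bipartite, with undecided vertices of degree two on one side and decided vertices of degree at least two on the other. It has a perfect matching only if all degrees are two.

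We may therefore assume that every vertex of $Y$ has at most two possible mates. Then all requirements say that two vertices have equal colours or that they have different colours. The lightest solution of this linear system over $\mathbb F_2$ is found greedily, starting with the heaviest edge.\qed
\end{proof}

Let $M(\alpha)$ be the matching of those edges whose ends are decided with different colours.

\begin{rrule}\label{r3}
Suppose that $M(\alpha)\triangle M(\beta)$ contains a non-empty edge cut $F$ that is a union of cycles. If the heaviest edge of $F$ is in $M(\alpha)$, delete $\alpha$.
\end{rrule}
\begin{proof}[of safeness and efficiency]
The cycles alternate between the two matchings. If $M(\alpha)\subseteq M^*$, then $M^*\triangle F$ is a lighter perfect matching cut. Whether some such $F$ exists is a linear problem over $\mathbb F_2$, with one variable per cycle. If it does, we delete one of $\alpha$ and $\beta$.\qed
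\end{proof}

The running time is $n^{O(k)}$, and a negative answer is correct. The following theorem shows that a positive answer is correct too. Together with Theorem~\ref{hard}, it proves Theorem~\ref{main}.

\begin{theorem}\label{correct}
Let $H\in\mathcal H$ and $s\ge0$, and let $G$ be $(H+sP_4)$-free. For a suitable $k=(\log n)^{O(1)}$, if some guess remains at the end, then some guess has no piece.
\end{theorem}

\section{Correctness}
Until the last paragraph of this section, $G$ is $H$-free. Every member of $\mathcal H$ is contained in $S_{2,5,12}$, so $G$ is $S_{2,5,12}$-free. Let $\lambda=0.99$. Let $\kappa=(\log n)^{O(1)}$ exceed by at least 10 the number of vertices that the arguments below add to a guess; this number does not depend on $k$. We prove by induction on $i$:
\begin{quote}
No guess of size at most $k-(i+1)\kappa$ has a piece with fewer than $\lambda^{-i}$ cores.
\end{quote}
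With $k=\kappa(\lceil\log_{1/\lambda}n\rceil+3)$, it follows that guesses of size one have no piece. The case $i=0$ holds by Rule~\ref{r2}.

For the induction step, suppose that $\alpha_0$ and its piece $Y$ are a counterexample for $i+1$. Let $U$ be the set of undecided vertices of $Y$, and let $W\ge1$ be the number of its cores. A vertex set is \emph{light} if it contains at most $\lambda W$ of these cores, and \emph{heavy} otherwise. All guesses below extend $\alpha_0$. Their cores are cores of $\alpha_0$, so by induction
\begin{equation}\label{ind}
\text{no guess has a piece that meets $U$ and whose cores form a light set.}
\end{equation}
Call a guess \emph{alive} if it leaves some vertex of $U$ undecided.

\begin{lemma}\label{alive}
An alive guess has an alive extension to any further vertex.
\end{lemma}
\begin{proof}
Otherwise two extensions decide all of $U$ and differ on a non-empty set $D\subseteq U$. Both settle all of $Y$. The cut $\delta(D)$ consists of the edges of $Y$ that join mates in exactly one of them. It is a union of cycles, contrary to Rule~\ref{r3}.\qed
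\end{proof}

An \emph{extended strip decomposition}~\cite{CS} of $G$ consists of a graph $K$ and a partition of $V(G)$ into possibly empty sets $\eta(x)$, $\eta(xy)$ and $\eta(xyz)$, indexed by the vertices, edges and triangles of $K$. Each \emph{strip} $\eta(xy)$ has two subsets $\eta(xy,x)$ and $\eta(xy,y)$, its \emph{ends}. The ends $\eta(xy,x)$ and $\eta(xz,x)$ of different strips are completely joined. Every other edge between different parts joins $\eta(x)$ to some $\eta(xy,x)$, or joins $\eta(xyz)$ to some $\eta(xy,x)\cap\eta(xy,y)$. The \emph{particles} include the sets $\eta(x)$, $\eta(xyz)$ and $\eta(x)\cup\eta(y)\cup\eta(xy)\cup\bigcup_z\eta(xyz)$.

\begin{theorem}[\cite{G+}]\label{esd}
For every $t$ there is $c_t$ with the following property. Let $G$ be an $n$-vertex $S_{t,t,t}$-free graph with non-negative vertex weights of total $W$. Then there is a set $X$ of at most $c_t\log n$ vertices such that all components of $G-N[X]$ have weight at most $0.99W$, or $G$ has an extended strip decomposition in which all particles have weight at most $0.99W$.
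\end{theorem}

\subsection{A dominated separator exists}
\begin{lemma}\label{sep}
There is a set $X_0$ of $O(\log n)$ vertices such that all components of $G-N[X_0]$ are light.
\end{lemma}
\begin{proof}
Suppose not. By Theorem~\ref{esd}, $G$ has an extended strip decomposition with light particles. We will enclose a core in a light region whose boundary depends on only two colours, and then contradict Rule~\ref{r3}.

First we simplify the decomposition in three steps.
\begin{itemize}
\item If $\eta(xyz)$ has no neighbour in $\eta(yz)$, move it into $\eta(x)$.
\item If a strip has no path between its two ends, split it into two strips with one empty end each.
\item If $x$ has only one non-empty end, move $\eta(x)$ into that strip and make this end empty.
\end{itemize}
Let $Z_x$ be the union of the ends at $x$, and let $Z(S)=\bigcup_{x\in S}Z_x$. Keep in $K$ only the vertices with $Z_x\neq\emptyset$. A strip with one empty end stays attached at its other end. Each $Z_x$ is dominated by two vertices. Every component of $G-Z(V(K))$ lies in an original particle and so is light.

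For $S\subseteq V(K)$ of bounded size, $G-Z(S)$ has a unique heavy component. A path of $G-Z(S)$ from $Z_x$ to $Z_y$ yields a walk in $K-S$ from $x$ to $y$. So the sets $Z_x$ that the heavy component meets belong to a single component $B(S)$ of $K-S$. We have $B(S')\subseteq B(S)$ for $S\subseteq S'$. Hence every $z\in B(S)$ has a neighbour in $B(S\cup\{z\})$, and paths can be grown inside $B(S)$ to any bounded length.

A \emph{pocket} is a component of $K-S$ other than $B(S)$, where $|S|\le2$. Suppose that two pockets $A,A'$ meet or are adjacent, and neither contains the other. Then each contains a neighbour of the other, so $A\cup A'$ has at most two neighbours. It misses $B(N(A)\cup N(A'))$, so it is a pocket.

Call a vertex of $K$ \emph{main} if it lies in no pocket, and let $Z$ be the union of $Z_p$ over all main $p$. The components of $K$ without its main vertices are pockets. It follows that all components of $G-Z$ are light. It also follows that, for main $p$, the other main vertices lie in $B(\{p\})$ and that there is at least one.

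\emph{Claim 1. From every main vertex $p$ there are three paths with 30 edges that are disjoint apart from $p$ and continue in $B(\{p\})$.}

Call $z$ \emph{rich} if it has a neighbour in $B(S)$ whenever $|S|\le100$. For every other $z$ fix a violating set $S(z)$. Let $S_0=\{p\}$, and obtain $S_{j+1}$ from $S_j$ by adding $S(z)$ for all $z\in S_j$ that are not rich. As $p$ lies in no pocket, Menger's theorem gives three paths from $p$ to $B(S_{30})$ that are disjoint apart from $p$. On such a path, a vertex $z\in S_j$ with $j<30$ is rich or is followed by a vertex of $S(z)\subseteq S_{j+1}$. So each path has a rich vertex or at least 30 edges. Cut each path at its first rich vertex or after 30 edges, whichever comes first. Then prolong the short ones in turn inside $B(S)$, where $S$ is the set of vertices used so far. This proves the claim.

In particular, a main vertex $p$ has three non-empty ends. Hence $Z_p$ is monochromatic in every guess.

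Call a component of $G-Z_p$ \emph{$p$-shallow} if it misses $Z$.

\emph{Claim 2. Let $p$ be main and let $y\in Z_p$ have a neighbour in a component of $G-Z_p$ that is not $p$-shallow. Then $y$ has no open edge into a $p$-shallow component. If $y\in Z_q$ for a second main vertex $q$, then $y$ has no open edge at all.}

Let $y\in\eta(pq,p)$. By assumption $q\in B(\{p\})$, and $\eta(pq)$ has a path from $y$ to $\eta(pq,q)$ with no other vertex in $Z_p$. Grow a path in $K$ that starts with $pq$ and has 12 further edges. If it meets one of the paths of Claim~1 outside $p$, switch at the first meeting to that path, and follow it in its longer direction that avoids $p$. We obtain two paths from $p$ with more than 12 edges, disjoint apart from $p$, one of which starts with $pq$.

Replace each edge by a shortest path between the two ends of its strip, using in $\eta(pq)$ a shortest path from $y$ as above. This gives two anticomplete 12-legs at $y$. Their vertices outside $Z_p$ lie in components of $G-Z_p$ that are not $p$-shallow. An open edge from $y$ into a $p$-shallow component would give a third, anticomplete 2-leg by Fact~\ref{basic}(d), and so $S_{2,5,12}$.

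If $y\in Z_q$ and $q$ is main, apply Fact~\ref{basic}(d) to $Z_p\cup Z_q$ and any open edge at $y$. The 2-leg lies in $\eta(pq)$, $\eta(p)$, $\eta(q)$ or some $\eta(pqr)$. It has no neighbour in $Z_p\cup Z_q$ except $y$, so again it is anticomplete to both long legs. This proves the claim.

Delete from $G$ all edges that meet $Z$ and are not open under $\alpha_0$. Let $R$ be the component of a core $u\in U$ in the resulting graph.

\emph{Claim 3. There are main vertices $p,q$, possibly equal, such that $Z_p\cup Z_q$ contains $R\cap Z$ and all neighbours of the components of $G-Z$ inside $R$.}

If $R$ meets a $p$-shallow component for some $p$, then by Claim~2 it consists of $p$-shallow components and vertices of $Z_p$. Otherwise $R$ misses $\eta(p)$ for all main $p$. It uses no edge inside $Z_p$, and by Claim~2 it has no vertex in two such sets. So $R$ lies in one of the following:
\begin{itemize}
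\item the union of the parts whose index meets one maximal pocket;
\item one strip whose non-empty ends are at main vertices;
\item one set $\eta(pqr)$ with $p,q,r$ main.
\end{itemize}
In each case two main vertices suffice, which proves the claim.

The components of $G-Z$ inside $R$ are thus light components of $G-Z_p-Z_q$. So $R$ misses the heavy component of that graph and is light.

Take three guesses that give $u$ three different mates, and extend each to one vertex of $Z_p$ and one of $Z_q$. An edge leaving $R$ is not open and meets $Z_p\cup Z_q$, so both its ends are now decided. By~(\ref{ind}), each guess decides all of $U\cap R$.

For two of the guesses, say that a vertex \emph{changes} if it lies in $U$ and gets different colours. Each of $Z_p$ and $Z_q$ changes entirely or not at all. By pigeonhole we can choose the two guesses so that both sets change or neither does. Let $D$ consist of the vertices of $R$ that change, together with $V(G)\setminus R$ if $Z_p$ changes.

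The ends of an edge leaving $R$ change exactly if $Z_p$ does, so this edge is not in $\delta(D)$. Thus $\delta(D)$ consists of the edges of $Y$ inside $R$ that join mates in exactly one of the two guesses. No open edge leaves $R$, so $\delta(D)$ is a union of cycles. One of them passes through $u$, contrary to Rule~\ref{r3}.\qed
\end{proof}

\subsection{Enlarging the separator}
Let $X\supseteq X_0$ lie in the domain of an alive guess. A \emph{spur} is an induced path $w\,v\,y\,t_1\cdots t_{22}$ such that $y\in N(X)$, the vertex $v$ is undecided, and all $t_j$ are unsettled and outside $N[X]$. We write $T=t_1\cdots t_{22}$. By Fact~\ref{basic}, $y$ has the colour of its neighbours in $X$, and $w$ is undecided or has the other colour. So $w$ has no neighbour in $X$ of the colour of $y$. As $G$ has no $S_{2,5,12}$ with centre $y$,
\begin{equation}\label{five}
\text{$w$ has a neighbour on every 5-leg at $y$ that lies in $X$.}
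\end{equation}

\begin{lemma}\label{spur}
There are a set $X\supseteq X_0$ and an alive guess without spurs whose domain contains $X$, such that only $(\log n)^{O(1)}$ vertices are added to $\alpha_0$.
\end{lemma}
\begin{proof}
Extend $\alpha_0$ to $X_0$ by Lemma~\ref{alive}. We run 19 rounds. Round $j$ enlarges $X_{j-1}$ to $X_j$ and removes all spurs with $y\in N(X_{j-1})$. Such spurs never reappear. To \emph{process} a spur, we take an alive extension to all its vertices. In rounds 1--14 we then add $y$ and $T$ to $X$, and in rounds 15--19 we add only $y$. It follows that $X_j\setminus X_{j-1}$ is anticomplete to $X_{j-2}$, and that $G[X_j]$ connects each of its vertices to $X_0$.

In round $j$, assign each spur with $y\in N(X_{j-1})$ to a neighbour $x\in X_{j-1}$ of $y$ that is closest to $X_0$ in $G[X_{j-1}]$. One spur \emph{disturbs} another if
\begin{itemize}
\item they share a vertex, or
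\item a vertex of the first is adjacent to an undecided vertex of the second, or
\item a vertex that the first would add to $X$ has a neighbour in the part $T$ of the second.
\end{itemize}
Processing a spur destroys every spur that it disturbs, or decides one of its vertices.

We show below that among any two spurs assigned to $x$, one disturbs the other. Then some spur disturbs at least half of them. Processing it reduces by a constant factor the number of undecided vertices, summed over these spurs. So $O(\log n)$ steps suffice for each $x$, which gives the size bound.

Suppose that spurs 1 and 2 are assigned to $x$ and neither disturbs the other. Say $x,y_1,y_2$ are red. Then $v_1$ is anticomplete to spur 2, and $v_2$ to spur 1. Moreover $y_2$ has no neighbour in $T_1$, and $w_1$ is adjacent to neither $x$ nor $y_2$. There is a 2-leg $F$ at $y_1$, namely $y_2v_2$ if $y_1y_2$ is an edge and $xy_2$ otherwise.

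\emph{Rounds 1--14.}
Here $T_2$ is anticomplete to $y_1$ and $T_1$. If $w_1$ has no neighbour in $T_2$, we get $S_{2,5,12}$ with centre $y_1$. Its legs are $v_1w_1$, $T_1$, and $y_2T_2$ preceded by $x$ if necessary.

So $w_1$ has a neighbour in $T_2$. Then $w_1$ and all its neighbours in $T_2$ are decided and blue. These neighbours lie in the path $T'$ obtained from $T_2$ by deleting its first vertex. Suppose that a neighbour $c$ is followed on $T'$, in either direction, by two non-neighbours $c',c''$. Then $F$, $v_1w_1cc'c''$ and $T_1$ are the legs of an $S_{2,5,12}$.

Otherwise each of the 19 internal vertices of $T'$ is a neighbour of $w_1$ or lies between two neighbours. So they are all decided and blue. The sixth of them is unsettled, and Fact~\ref{basic}(d) gives an $S_{2,5,12}$ with this centre.

\emph{Rounds 15--19.}
Let $P=p_1p_2\cdots$ be a shortest path in $G[X_{j-1}]$ from $p_1=x$ to $X_0$. It is a leg at both $y_1$ and $y_2$. If $y_1y_2$ is not an edge, then $y_2v_2$, $p_2\cdots p_6$ and $y_1T_1$ form an $S_{2,5,12}$ with centre $x$. So assume $F=y_2v_2$. By~(\ref{five}), $w_1$ is blue and has a neighbour among $p_2,\dots,p_5$.

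The last vertex $y'$ of $P$ outside $X_7$ comes after $p_5$ and is followed by at least eight vertices. It was the vertex $y$ of a spur processed in round 8. By~(\ref{five}) for that spur, $y'$ and the next five vertices show both colours. Hence a red vertex follows the first neighbour of $w_1$ on $P$, and the first such red vertex is not the last vertex of $P$. Its predecessor is its mate, so its successor is red as well. Neither of these two red vertices is adjacent to $w_1$. So some neighbour $c$ of $w_1$ on $P$ is followed by two non-neighbours $c',c''$. Again $F$, $v_1w_1cc'c''$ and $T_1$ form an $S_{2,5,12}$.

Finally, suppose that a spur remains after round 19. A shortest path in $X$ from a neighbour of $y$ to $X_0$ starts with five vertices added in rounds 15--19. Each of these was decided and unsettled when it was processed, so adjacent ones have the same colour. They form a 5-leg at $y$ with the colour of $y$, contrary to~(\ref{five}).\qed
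\end{proof}

We fix this set $X$. All further guesses extend the guess of Lemma~\ref{spur}, so they have no spurs.

\subsection{The structure around a core}\label{walk}
Let $\alpha$ be alive. By~(\ref{ind}) it has a core $u\in U$. There are extensions $\sigma_1,\sigma_2,\sigma_3$ that give $u$ three different mates and do not all give it the same colour. The \emph{pattern} of a vertex is the triple of its colours. The vertex is \emph{still} if these are equal, and \emph{moving} otherwise. A \emph{mate} now means a mate in some $\sigma_i$. The mates of a vertex are its neighbours with a different pattern, and the sets of coordinates in which they differ from it partition $\{1,2,3\}$.

Give the moving patterns $brr$, $bbr$, $rbr$, $rbb$, $rrb$, $brb$ the \emph{positions} $0,\dots,5\in\mathbb Z_6$. A moving vertex with three mates is \emph{branching}. If its position is $p$, then it has mates at $p-1$ and $p+1$, and a still mate, which is red for even $p$ and blue for odd $p$. A non-branching vertex at $p$ has a mate at $p-1$ exactly if it has one at $p+2$, and a mate at $p+1$ exactly if it has one at $p-2$.

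Hence $u$ lies on a unique two-way \emph{walk} of moving vertices along which the position increases in \emph{steps} of 1 or 2. Successors and predecessors are unique, so the walk repeats a vertex only by closing a cycle. The following properties are invariant under reversing the walk.
\begin{itemize}
\item[(W1)] No two consecutive steps equal 2. A vertex of the walk is branching exactly if both steps at it equal 1.
\item[(W2)] A neighbour of a vertex of the walk is its predecessor, its successor, its still mate, or has the same pattern. In particular, the ends of a chord have the same position.
\item[(W3)] A still vertex has at most three moving neighbours, and their positions are different.
\item[(W4)] If the walk closes, its length is 5, 6, or at least 9. In the first two cases it has no chord. Four consecutive vertices always induce a path.
\end{itemize}
For (W4), the steps sum to a multiple of 6, and fewer than half of them equal 2 because $u$ is branching. Three consecutive steps sum to at most 5. A 5-cycle has three consecutive branching vertices, and a 6-cycle has six.

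Let $C$ be the component of $G-N[X]$ containing $u$. It is light and contains the walk. Let $O$ be the set of undecided vertices outside $C$ that have an undecided neighbour. By~(\ref{ind}), the piece of $u$ has a core outside $C$, and this core lies in $O$. For a subset $\Gamma$ of the walk, an \emph{exit} is a link path of $\alpha$ from $N(\Gamma)$ to $O$ that has only its first vertex in $N[\Gamma]$. This vertex is an \emph{anchor}. Exits exist because pieces are connected.

\begin{lemma}\label{anchor}
There are a subset $\Gamma$ of the walk, of bounded size, and an anchor $a$ of one of the following types.
\begin{itemize}
\item[(L)] $\Gamma$ is an 8-leg at $a$.
\item[(M)] $a$ is moving, is adjacent to $v_0$, and has the pattern of $v_0$.
\item[(S)] $a$ is still and adjacent to $v_0$ but not to $v_1,\dots,v_5$, and $\Gamma$ is not a 5-cycle. If $v_0v_4$ is an edge, then $a$ is not adjacent to $v_6,v_7$ either.
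\item[(P)] $\Gamma$ is a 5-cycle, and the still mates of its branching vertices are three different anchors.
\end{itemize}
In (M) and (S), the $v_j$ are consecutive vertices of the walk in one of its two directions, and $\Gamma$ is the whole closed walk or a stretch containing $v_{-9},\dots,v_9$.
\end{lemma}
\begin{proof}
Suppose first that the walk has distinct consecutive vertices $w_{-450},\dots,w_{450}$ with $w_0=u$. Let $b_0$ be an anchor for this stretch, and put $m_{-1}=451$. Let $m_j$ be the least $|i|$ such that $b_j$ is adjacent to $w_i$, and let $b_{j+1}$ be such a vertex $w_i$. If $m_j>m_{j-1}-50$ for all $j\le7$, then $b_1\cdots b_8$ is of type (L).

Otherwise take the first $j$ with $m_j\le m_{j-1}-50$, and let $\Gamma=\{w_i\mid |i|<m_{j-1}\}$. Prolonging the exit by $b_1,\dots,b_j$ makes $b_j$ an anchor of $\Gamma$ with a neighbour at least 49 steps from both ends. If $b_j$ is moving, we have type (M). If it is still, then by (W3) it has a neighbour within 16 steps that is followed by seven non-neighbours, and we have type (S).

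So the walk is a cycle $\Gamma$ of bounded length. A moving anchor has type (M). Assume therefore that the set $A$ of all anchors consists of still vertices. Then $|A|\le|\Gamma|$, and we extend the $\sigma_i$ to $A$. We claim that at least three anchors have fewer than three neighbours on $\Gamma$.

Let $J$ be the component containing $\Gamma$ in the link graph of $\alpha$ without $A$. It misses $O$, so all its cores are in $C$. Each $\sigma_i$ settles $A$, and hence settles all of $J$ by~(\ref{ind}). Let $A_i$ be the set of anchors whose mate in $\sigma_i$ lies in $J$. Then $J\cup A_i$ is perfectly matched, so all $|A_i|$ have the same parity. An anchor with three neighbours on $\Gamma$ lies in every $A_i$. If the claim failed, then $A_i=A_j$ for some $i\ne j$. Let $D$ be the set of vertices of $J$ on which $\sigma_i$ and $\sigma_j$ differ. Then $\delta(D)$ is a union of cycles of $M(\sigma_i)\triangle M(\sigma_j)$, one of them through $u$. This contradicts Rule~\ref{r3} and proves the claim.

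If $\Gamma$ is a 5-cycle, the claim gives type (P). Otherwise an anchor with exactly one neighbour on $\Gamma$ has type (S), by (W4).

In the remaining case, three anchors have exactly two neighbours each. So $\Gamma$ has at least six branching vertices. It is not a 6-cycle, since two of these anchors have the same colour. Its steps therefore sum to at least 12. The two neighbours of such an anchor $a$ split $\Gamma$ into two arcs. Each arc begins and ends with a step 1, and its step sum is 2 or 4 modulo 6. An arc with sum at most 4 has at most three internal vertices. So some arc has sum at least 8 and an internal branching vertex. By (W1) it has at least six edges.

If it has at least eight edges, we have type (S). Otherwise, a chord $v_0v_4$ at one of its ends forces the steps from that end to begin with $1,2,1,2$. If this happened at both ends, the steps would be $1,2,1,2,1,2,1$, with no internal branching vertex. So one end gives type (S).\qed
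\end{proof}

The anchor has a leg in $\Gamma$ with four vertices in types (M) and (P), namely $v_0v_1v_2v_3$. In type (S) it has one with five vertices, namely $v_0\cdots v_4$, or $v_0v_4v_5v_6v_7$ if $v_0v_4$ is an edge.

For an anchor $a$, take a shortest exit and append an undecided neighbour of its last vertex. The result is an induced path in the link graph, by minimality and Fact~\ref{basic}(a),(b). Start at $a$, and repeatedly jump to the last neighbour of the current vertex on this path. Stop at the first vertex in $N(X)$, which exists because $O$ lies outside $C$. We call the vertices visited the \emph{shortcut} of $a$.

Let $y$ be a decided vertex of the shortcut. It has two \emph{successors} $v,w$ on the link path. The vertex $v$ is undecided, and $w$ is undecided or has the colour opposite to that of $y$. The path $vw$ is a 2-leg at $y$, anticomplete to $\Gamma$ and to the earlier vertices of the shortcut. As there are no spurs, the shortcut has at most 22 vertices.

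\subsection{Finding the forbidden graph}
The \emph{scene} of $\alpha$ consists of $\Gamma$, $u$, the anchor (all three in type (P)), and the mates of all these vertices. For each of these anchors it also contains the shortcut, the next two vertices on the link path after each shortcut vertex, and a neighbour in $X$ of the last shortcut vertex. Scenes have bounded size.

By Lemma~\ref{alive} we can build alive guesses $\alpha_1,\alpha_2,\dots$ such that $\alpha_{j+1}$ extends $\alpha_j$ to the scene of $\alpha_j$. Let $\gamma$ be the last guess. List each scene as a tuple. Among $O(|X|^3)$ scenes, pigeonhole and Ramsey's theorem give nine, renumbered in order, with the following properties.
\begin{itemize}
\item They have the same type and use the same vertices of $X$.
\item Corresponding entries, called \emph{copies}, have the same role, pattern and colour under $\gamma$, and the same adjacencies within their scene.
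\item Whether an entry of an earlier scene is equal or adjacent to an entry of a later scene depends only on their places in the tuples.
\end{itemize}
Scenes 3 to 7 are the \emph{middle} scenes. A vertex of a middle scene is \emph{outer} if it lies in another of the nine scenes or has a neighbour in one, and \emph{inner} otherwise. This status is the same for all middle copies.

\begin{lemma}\label{ramsey}
\begin{enumerate}
\item[(a)] Every outer vertex of the scene of $\alpha_j$ is decided by $\alpha_j$.
\item[(b)] Let $y$ be outer with an inner neighbour. Then all its neighbours in other scenes have the colour of $y$, and some vertex $h_y$ of the first or last scene is adjacent to all middle copies of $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is clear if the vertex lies in an earlier scene or has a neighbour in one. Otherwise it has neighbours in the next two scenes that are different copies of one entry. Both are adjacent to a vertex of the first scene, so $\alpha_j$ colours them. They have the same colour, which decides the vertex.

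(b) Since $y$ has an inner neighbour, it lies in no other scene, and its copies are distinct. A neighbour of $y$ in another scene is adjacent to at least two copies of $y$. It is happy under $\gamma$, so it has their colour. Its copy in the first or last scene serves as $h_y$.\qed
\end{proof}

We now show that $G$ contains every member of $\mathcal H$. In type (P), choose an inner anchor $a$ if there is one. Let $y$ be the first outer vertex on the shortcut of $a$. It exists because the last vertex has a neighbour in $X$ that is common to all scenes. Say $y$ is red, let $d$ be the number of vertices before it, and let $v,w$ be its successors. Moving vertices and $v$ are inner, and $w$ is inner or blue.

A \emph{tail} is a leg at $y$ that consists of these $d$ vertices followed by vertices of $\Gamma$. Let $\tau$ be the largest size of a tail. Then $\tau\ge d+4$. In type (S) we have $\tau\ge d+5$, and in type (L) we have $\tau\ge8$.

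Superscripts denote copies in three middle scenes, and vertices without a superscript are in the first of these. Take $y^2$ followed by its longest tail, preceded by $h_y$ if $yy^2$ is not an edge. This is a leg $Q$ at $y$ with at least $\tau+1$ vertices. By Lemma~\ref{ramsey}, $Q$ is anticomplete to the inner vertices of the first and third of these scenes. It is also anticomplete to their blue outer vertices that have an inner neighbour. With $vw$ and a tail we obtain
\begin{equation}\label{claw}
\text{an induced $S_{2,\tau,\tau+1}$ with centre $y$.}
\end{equation}

\emph{The graph $K_{1,3}+P_8$.}
The vertex $u$ and its three mates form a claw, so an inner $P_8$ in another scene suffices. This covers type (L). A tail, $y$ and $Q$ contain $P_8$. So it also suffices to find, in the third scene, a claw whose outer vertices are blue and have an inner neighbour. If $\Gamma$ has at least nine vertices, take eight consecutive ones that do not include an end of the stretch. They induce $P_8$, or they have a chord, and then an end of the chord is the centre of an inner claw. If $\Gamma$ is a 5-cycle or a 6-cycle, some branching vertex has a blue still mate. This vertex and its three mates form the required claw.

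For the other five graphs we distinguish two cases.

\emph{Case 1: $\tau\ge5$.}
By~(\ref{claw}), $G$ contains $S_{2,5,6}$. With a tail of the third scene it also contains $S_{1,4,5}+P_5$ and $S_{1,2,6}+P_5$.

For $S_{1,3,7}$ we may assume $\tau=5$, by~(\ref{claw}). Then $yQ$ has at least seven vertices, and there are three possibilities.
\begin{itemize}
\item Type (S) with $d=0$. Take centre $v_0$ and legs $v_{-1}$, $v_1v_2v_3$ and $yQ$. The steps from $v_{-1}$ to $v_3$ sum to at most 5 and $\Gamma$ is not a 5-cycle, so this is induced.
\item Type (P) with $d=1$. Let $v_0$ be the neighbour of $a$ on $\Gamma$, and let $m$ be another mate of $a$. It is moving and has at most one neighbour on $\Gamma$. By Fact~\ref{basic}(a) it is adjacent to neither $y$ nor $v_0$. So in one direction it has no neighbour in $v_0v_1v_2$. Take centre $a$ and legs $m$, $v_0v_1v_2$ and $yQ$.
\item Type (M) with $d=1$. Here $y$ is a mate of $a$. We use the same centre and legs, for a suitable further mate $m$ of $a$. Let $a$ have position $p$. If $a$ is branching, its mate $m$ at $p-1$ has no neighbour in $v_0v_1v_2$. Otherwise its second mate $m$ is still and blue. Suppose that $m$ has a neighbour in $\{v_1,v_2\}$ and one in $\{v_{-1},v_{-2}\}$. Then its three mates have positions $p$ and $p\pm2$, and by (W1) all of $v_{-2},\dots,v_2$ are branching. But then $av_0\cdots v_4$ is a tail, contrary to $\tau=5$. So one direction works.
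\end{itemize}

For $S_{1,1,8}$ we may assume that the type is not (L), by~(\ref{claw}). Let $v_0$ again be the neighbour of $a$. If $d\ge1$ or $\tau\ge6$, take centre $v_0$, leaves $v_{-1},v_1$, and the leg through the shortcut, $y$ and $Q$. It remains to treat type (S) with $d=0$ and $\tau=5$.

If $v_1$ is branching, its still mate is blue. Take centre $v_1$, with this mate and $v_2$ as leaves, and the leg $v_0yQ$. Otherwise $\Gamma$ has at least nine vertices. As $\tau=5$, the path $v_0\cdots v_5$ has a chord $v_1v_5$, $v_0v_4$ or $v_0v_5$. For the first, take centre $v_1$ and leaves $v_2,v_5$. For a chord $v_0v_j$, take centre $v_j$ and leaves $v_{j-1},v_{j+1}$. Each of these leaves has odd position or is not branching, so it is not adjacent to $y$. In both cases the long leg is $v_0yQ$.

\emph{Case 2: $\tau=4$.}
Then the type is (P) and all three anchors are outer. Write $\Gamma=u_0u_1u_2zz'$ with $u_0,u_1,u_2$ branching. We may take $y$ to be the anchor at $u_0$. The anchor $b$ at $u_1$ is blue. Let $T_b$ be a 4-leg at $b^3$ in $\Gamma^3$.

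The legs $v$, a tail and $Q$ give $S_{1,4,5}$ with centre $y$. The legs $u_1$, $z'z$ and $yQ$ give $S_{1,2,6}$ with centre $u_0$. Both are anticomplete to the 5-vertex path $b^3T_b$.

There is a path from $y$ to $b^3$ whose internal vertices avoid the first and third of our scenes, except for vertices common to all scenes. For instance, go through $h_y$, the second scene and $h_b$. Take a shortest path inside this one. By Lemma~\ref{ramsey}(b), its second vertex is red and its last but one is blue. So with $T_b$ it yields a 7-leg at $y$ that is anticomplete to $\Gamma$ and $v$. This gives $S_{1,3,7}$ with centre $y$ and further legs $v$ and $u_0z'z$. It also gives $S_{1,1,8}$ with centre $u_0$ and leaves $u_1,z'$.

For $S_{2,5,6}$, let $Q'$ be the path $bb^3$ if this is an edge, and $bh_bb^3$ otherwise. Suppose that $h_y\in Q$, $h_b\in Q'$, and $h_yh_b$ is an edge. Then $h_y$ is the centre of an $S_{5,5,6}$ whose legs are $y$ with a tail, $y^2$ with a tail, and $h_bb^3T_b$. Otherwise $Q$ is anticomplete to $Q'T_b$, and we take centre $y$ with $Q$ as one leg. If $vw$ is anticomplete to $Q'$, the other two legs are $vw$ and $u_0u_1Q'T_b$. If not, they are $u_0z'$ and a shortest path from $v$ to $b^3$ in $\{v,w\}\cup Q'$ followed by $T_b$.

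In all cases $G$ contains $H$. This contradiction completes the induction, and proves Theorem~\ref{correct} for $H$-free graphs.

Finally, let $G$ be $(H+sP_4)$-free and contain $H$. Take an induced $H+jP_4$ with $j<s$ largest possible, and extend any guess to its vertices. The undecided vertices then induce a $P_4$-free graph. The walk of a core in Section~\ref{walk} contains $P_4$ by (W4), and its construction does not use $H$-freeness. So there is no core, and by Rule~\ref{r2} there is no piece. This proves Theorem~\ref{correct}.\qed

\section{Conclusion}
We have classified \PMC\ on $H$-free graphs into quasi-polynomial and $\NP$-complete cases for every $H$ with $H^\circ\notin\mathcal O$. All remaining cases lie in two trees.
\begin{quote}
Is \PMC\ solvable in quasi-polynomial time on $S_{3,5,6}$-free graphs and on $S_{2,2,7}$-free graphs?
\end{quote}
Positive answers would complete the classification. For $S_{2,2,7}$, everything before Case~1 applies, and only the final case analysis is missing. For $S_{3,5,6}$ there is a further obstacle. A long chain of cliques, joined by many vertices of degree two, can carry many independent choices without containing $S_{3,3,3}$. Lemma~\ref{spur} cannot cut such a chain.

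The exponent in our running time is large, which leads to a second question.
\begin{quote}
Are all the quasi-polynomial cases of Theorem~\ref{main} solvable in polynomial time?
\end{quote}

\end{document}
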